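\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ex}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Inverting random sumsets:\\ is there a hard density?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether a set of integers has the form $A+A$ is NP-complete. Abboud, Fischer, Safier and Wallheimer, who proved this, asked whether hard instances can be generated by drawing $A$ at random and revealing $A+A$. We show that over the integers they cannot. Let $A$ contain each element of $\{0,\dots,n\}$ independently with probability $p$. We prove three results.
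\begin{enumerate}
\item One randomized polynomial-time algorithm finds a set $B$ with $B+B=A+A$, with probability tending to one, at \emph{every} density $p=p(n)$. This includes the densities at which $A+A$ does not determine $A$.
\item A greedy scan recovers $A$ itself up to the threshold $p=\sqrt{2\ln n/n}$. Above this threshold, and for $p\le 1/2$, no estimator does.
\item From its set of pairwise distances, given without multiplicities, $A$ can be recovered efficiently up to the sharp threshold $|A|\approx\sqrt{n\ln n}$. The previous guarantee required $|A|\le n^{1/2-\Omega(1)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The \emph{sumset} of a set $A$ of integers is $A+A=\{a+b: a,b\in A\}$. Computing it is easy. In the problem collection of Croot and Lev~\cite[Problem 4.11]{CL}, Granville asked about the opposite direction: given a set $S$, can one decide efficiently whether it has a \emph{root}, that is, a set $B$ with $B+B=S$? In the worst case the answer is now known.

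\begin{theorem}[\cite{AFSW}]
It is NP-complete to decide whether a set $S\subseteq\{1,\dots,n\}$ has a root, even when $n$ is given in unary.
\end{theorem}

There are also query lower bounds for testing whether a subset of $\mathbb{F}_2^d$ is a sumset~\cite{CNRSZ}. Neither result says how long it takes to find a root of a typical sumset. Abboud, Fischer, Safier and Wallheimer~\cite{AFSW} compare the problem with integer factoring, where random products are believed to be hard, and they leave its average-case complexity open. Specifically, they ask whether retrieving a random set $A$ from $A+A$ can be hard. A sumset may have many roots, so there are two tasks to consider.

\begin{definition}
A set $A\subseteq\{0,\dots,n\}$ is \emph{$p$-random} if it contains each point independently with probability $p$. Given $S=A+A$, an algorithm achieves \emph{exact recovery} if it outputs $A$, and \emph{inversion} if it outputs some root of $S$.
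\end{definition}

We write \emph{a.a.s.}\ for ``with probability tending to one as $n\to\infty$''. Inversion is the task that matters for generating hard instances. It always has a solution, and a proposed solution can be checked.

The nature of the problem depends strongly on $p$. If $p\ll n^{-1/2}$, then almost all sums have a single representation. If $p\gg n^{-1/2}$, then $S$ contains almost all of $\{0,\dots,2n\}$~\cite{HM}. For constant $p$ the missing sums lie close to the two ends of this interval~\cite{MO}, and a root can be found by exhaustive search near the ends. For $p=n^{-c}$ with $c<1/2$, the same search would have to locate about $n^{c}$ elements of $A$.

The closest average-case result that we know of concerns differences rather than sums. It comes from sparse phase retrieval, where one must reconstruct the support of a signal from the support of its autocorrelation.

\begin{theorem}[\cite{JH}; see also \cite{JOH}]\label{thm:JH}
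Fix $\gamma>0$ and let $k=O(n^{1/2-\gamma})$. A uniformly random $k$-subset of an interval of $n$ integers can a.a.s.\ be recovered in polynomial time, up to translation and reflection, from the set of its pairwise distances.
\end{theorem}

The multidimensional algorithm of Novikov and White~\cite{NW} is analyzed under the corresponding sparsity restriction. In this range the observed set has polynomially small density, so it rarely contains a given number by accident. That is no longer true once $|A|$ reaches order $\sqrt n$. This leaves a wide range of densities for which the following question was open.

\medskip
\emph{Is there a density $p=p(n)$ at which the sumset of a $p$-random set of integers is hard to invert?}
\medskip

We prove that there is none. We also show that exact recovery is efficient up to its information-theoretic threshold. Over the integers, the question of~\cite{AFSW} therefore has a negative answer under either reading.

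\begin{remark}
The worst-case results of~\cite{AFSW} also cover the groups $\mathbb{F}_q^d$ with $q$ prime. Our algorithms use the two ends of the interval, and we make no claim about the average case in finite groups. Our guarantees are asymptotic, and the constants have not been optimized.
\end{remark}

\section{Contributions}

We describe the results and the ideas informally here. Precise statements are in Appendix~\ref{sec:formal}, and complete proofs follow them.

\subsection{Inversion at every density}

\begin{theorem}[Informal statement]
A randomized polynomial-time algorithm, which is not told $p$, a.a.s.\ inverts the sumset of a $p$-random set, uniformly over $p\in[0,1]$.
\end{theorem}

It helps to view each missing sum as a negative group test. If we know that $a\in A$ and observe that $v+a\notin S$, then $v\notin A$. A sum $s\le n$ is missing with probability about $\e^{-p^2s/2}$. Hence, once the elements of $A$ near the two ends are known, a point $v\notin A$ is expected to fail about
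\begin{equation}\label{eq:lambda}
\lambda(v)=\frac2p\left(\e^{-p^2v/2}+\e^{-p^2(n-v)/2}\right)
\end{equation}
tests. Call the distance from a point to the nearer end its \emph{depth}. Then $\lambda$ passes from large to small values around depth $Y=2p^{-2}\ln(1/p)$. Points of depth at most $(1-\eps)Y$ can be classified correctly by scanning inwards. Points of depth more than $3Y$ can all be put into the root, because no sum involving them is missing.

The difficulty is the layer around depth $Y$. Many points outside $A$ pass all their tests there. We cannot discard the layer, since about $1/p$ sums depend on it. Nor can we safely keep every point that passes. Missing sums persist up to depth about $2Y$, so two such points may \emph{conflict}, meaning that their sum is missing. We are left with a covering problem with pairwise conflicts, of size polynomial in $1/p$.

We solve it by making it sparser. Each point $v$ is retained with probability $\min\{1,p^{1-\kappa}\e^{\lambda(v)}\}$, for a small constant $\kappa$. This caps the density of surviving candidates slightly above $p$. We then delete every candidate that has a conflict, and restore a deleted candidate only if it supplies a sum that is now uncovered. Two facts make this work.
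\begin{enumerate}
\item If a sum could have lost a true representation in the thinning, then it has many representations among the survivors, and only boundedly many of these are affected by conflicts.
\item If any other sum is left uncovered, then exactly one deleted candidate supplies it, and that candidate belongs to $A$. The restored points therefore do not conflict with each other.
\end{enumerate}
The conflicts are controlled by first moment bounds. These need the probability that a point passes its tests to be $O(\e^{-\lambda(v)})$, with the correct constant in the exponent, and they need this jointly for several points and several missing sums. That estimate is Lemma~\ref{lem:joint}, our main technical result.

\begin{remark}
Several ingredients have precedents. Eliminating candidates by negative tests, and accepting the only possible explanation of a positive test, are the COMP and DD rules of group testing~\cite{ABJ}. The intersection and graph steps of~\cite{JH,JOH} apply the same two rules to distances. Working inwards from the extreme points goes back at least to~\cite{SSL}. Decoding that spreads from an easy boundary region is the principle of spatial coupling, used for group testing in~\cite{CGHL}. The new elements are the thinning step and the analysis of the layer in which $A$ cannot be identified.
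\end{remark}

\subsection{Exact recovery from sums and from distances}

If $n/2\le(1-\eps)Y$, the scan reaches the middle of the interval and returns $A$. This range is essentially the best possible. A version of the scan also works for distances, and extends Theorem~\ref{thm:JH} to the optimal sparsity.

\begin{theorem}[Informal statement]
Exact recovery from $A+A$ has a sharp threshold at $pn=\sqrt{2n\ln n}$. Recovery from the set of pairwise distances, up to translation and reflection, has a sharp threshold at $pn=\sqrt{n\ln n}$. Deterministic greedy algorithms attain both thresholds.
\end{theorem}

\appendix

\section{Organization of the appendices}

Appendix~\ref{sec:formal} gives the algorithms and the formal statements. Appendix~\ref{sec:tools} collects probabilistic tools. Appendix~\ref{sec:main} derives the inversion theorem from Proposition~\ref{prop:scan} and four lemmas, and Appendix~\ref{sec:omitted} proves the lemmas. Appendix~\ref{sec:exact} proves Proposition~\ref{prop:scan} and the two exact recovery theorems.

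\section{Formal statement of results}\label{sec:formal}

\subsection{The model}

Let $V=\{0,\dots,n\}$, let $A\subseteq V$ be $p$-random, and let $S=A+A$. We call the elements of $V$ \emph{points} and the elements of $\{0,\dots,2n\}$ \emph{sums}. A sum is \emph{missing} if it is not in $S$. The \emph{depths} of a point and of a sum are
\[
d(v)=\min\{v,n-v\},\qquad D(s)=\min\{s,2n-s\}.
\]
We repeatedly use the inequality $D(u+v)\ge d(u)+d(v)$. A sum $s$ is represented by exactly $\lceil D(s)/2\rceil$ pairs of distinct points, and these pairs are disjoint. Put
\[
\kappa=10^{-3},\quad \eps=10^{-4},\quad L=\ln\frac1p,\quad Y=\frac{2L}{p^2},\quad y_0=(1-\eps)Y,\quad \rho=p^{1-\kappa}.
\]
Thus $\e^{-p^2t/2}=p^{t/Y}$. The function $\lambda$ is defined by~\eqref{eq:lambda}.

\subsection{Inversion}

\noindent\textbf{Procedure} \textsc{Scan}$(y)$.
\begin{enumerate}
\item Start with $K_1=\emptyset$. Examine the points $v\le\min\{y,n/2\}$ in increasing order, and add $v$ to $K_1$ if $v+(K_1\cup\{v\})\subseteq S$.
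\item Build $K_2$ in the same way from the points $v\ge n-\min\{y,n/2\}$, taken in decreasing order.
\item Return $K_1\cup K_2$.
\end{enumerate}
The first point accepted in Step 1 can only be $a_0=(\min S)/2$, and after that only points of $S-a_0$ need to be examined. The same holds for Step 2 by symmetry. So \textsc{Scan} takes time polynomial in $|S|+\log n$.

\medskip
\noindent\textbf{Procedure} \textsc{Complete}$(p)$.
\begin{enumerate}
\item Let $K=\textsc{Scan}(y_0)$.
\item Let $Z=\{v:y_0<d(v)\le7Y\}$. Form $R\subseteq Z$ by including each $v$ independently with probability $\pi(v)=\min\{1,\rho\,\e^{\lambda(v)}\}$.
\item Let $C=\{v\in R:v+K\subseteq S\}$ and $C^\circ=\{v\in C:v+C\subseteq S\}$.
\item Let $B_0=K\cup C^\circ\cup I$, where $I=\{v:d(v)>3Y\}$.
\item Return $B=B_0\cup\{v\in C:v+K\not\subseteq B_0+B_0\}$.
\end{enumerate}

In the next two propositions the implicit constants do not depend on $n$ or $p$.

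\begin{proposition}\label{prop:scan}
Fix $\gamma\in(0,1)$. With probability $1-O(p^{0.6})$, the output of \textsc{Scan}$((1-\gamma)Y)$ is $\{a\in A:d(a)\le(1-\gamma)Y\}$.
\end{proposition}

\begin{proposition}\label{prop:complete}
If $n>2y_0$, then \textsc{Complete}$(p)$ returns a root of $S$ with probability $1-O(p^{0.6})$.
\end{proposition}

\begin{theorem}\label{thm:main}
There is a randomized algorithm which takes $n$ and $S$ as input, runs in time polynomial in $|S|+\log n$, and outputs a set $B$ such that
\[
\lim_{n\to\infty}\ \inf_{p\in[0,1]}\Pr[B+B=S]=1.
\]
\end{theorem}

\subsection{Exact recovery}

\begin{theorem}\label{thm:sums}
Fix $\gamma\in(0,1)$ and let $p^*=\sqrt{2\ln n/n}$.
\begin{enumerate}[(a)]
\item If $p\le(1-\gamma)p^*$, then \textsc{Scan}$(n/2)$ a.a.s.\ returns $A$.
\item If $(1+\gamma)p^*\le p\le1/2$, then every estimator based on $A+A$ equals $A$ with probability $o(1)$.
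\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dist}
Fix $\gamma\in(0,1)$, let $p^*=\sqrt{\ln n/n}$, and let $\mathcal D=\{|a-b|:a,b\in A\}$.
\begin{enumerate}[(a)]
\item If $n^{-2/3}\le p\le(1-\gamma)p^*$, then a deterministic polynomial-time algorithm a.a.s.\ recovers $A$ from $\mathcal D$, up to translation and reflection.
\item If $(1+\gamma)p^*\le p\le1/2$, then every estimator based on $\mathcal D$ does so with probability $o(1)$.
\end{enumerate}
\end{theorem}

Densities below $n^{-2/3}$ lie in the range of Theorem~\ref{thm:JH}.

\section{Probabilistic tools}\label{sec:tools}

Unless stated otherwise, asymptotic notation refers to $p\to0$ and is uniform in $n$. The notation $\tO$ hides powers of $L$. A probability is \emph{negligible} if it is $O(p^c)$ for every constant $c$. Put
\[
V'=\{v:d(v)\le8Y\},\qquad A'=A\cap V'.
\]
There are $\tO(p^{-2})$ points in $V'$ and $\tO(p^{-2})$ sums of depth at most $8Y$. All representations of these sums lie in $V'$.

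Besides Chernoff bounds, we use four known inequalities for a set $A$ whose points are chosen independently.
\begin{description}
\item[Harris~\cite{JLR}.] Two increasing events are positively correlated. An increasing and a decreasing event are negatively correlated.
\item[Janson~\cite{JLR}.] Given sets $P_i$, let $\mu=\sum_i\Pr[P_i\subseteq A]$. Let $\delta=\sum\Pr[P_i\cup P_j\subseteq A]$, summed over ordered pairs $i\ne j$ with $P_i\cap P_j\ne\emptyset$. Then the probability that $A$ contains no $P_i$ is at most $\e^{-\mu^2/(\mu+\delta)}\le\e^{-\mu+\delta}$.
\item[Finner~\cite{Fin}.] If each point influences at most $\Delta$ of the events $E_i$, then $\Pr[\bigcap_iE_i]\le\prod_i\Pr[E_i]^{1/\Delta}$.
\item[Moment inequality~\cite{BBLM}.] Let $\Phi$ be a function of $A$, and let $\Phi^{(z)}$ be its value after resampling the point $z$. Put $\mathcal V=\sum_z\ex[(\Phi-\Phi^{(z)})^2\mid A]$. Then $\|\Phi-\ex\Phi\|_k\le c\sqrt k\,\|\mathcal V^{1/2}\|_k$ for all $k\ge2$, where $c$ is an absolute constant.
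\end{description}

\begin{lemma}\label{lem:reg}
Except with negligible probability, $A$ is \emph{regular}, meaning that the following hold.
\begin{enumerate}[(a)]
\item For each $t\ne0$, at most $L^3$ points $a\in A'$ have $a+t\in A'$. For each $s$, at most $L^3$ points $a\in A'$ have $s-a\in A'$.
\item If $P\subseteq V'$ is an interval, or a parity class of an interval, then $\big||A\cap P|-p|P|\big|\le p^{-1/2}L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs in $V'$ with a given sum are disjoint. Those with a given nonzero difference split into two families of disjoint pairs. In each family, the number of pairs contained in $A$ is binomial with mean $O(L)$, so it exceeds $L^3/3$ with negligible probability. In (b) the mean is $O(L/p)$, so the failure probability is $\e^{-\Omega(L^3)}$. There are $p^{-O(1)}$ relevant choices of $t$, $s$ and $P$.
\end{proof}

When we condition on the restriction of $A$ to some set of points, we call the restriction regular if it extends to a regular set.

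\begin{lemma}\label{lem:janson}
Let $M$ be a set of at most $\lceil L^2\rceil$ sums of depth at most $8Y$, and let $X\subseteq V$. Then
\[
\Pr\big[M\cap((A\setminus X)+(A\setminus X))=\emptyset\big]\le2\prod_{s\in M}p^{D(s)/Y}\,\e^{p^2|X\cap(s-V)|}.
\]
\end{lemma}

\begin{proof}
At least $D(s)/2-|X\cap(s-V)|$ pairs of distinct points represent $s$ and avoid $X$. Apply Janson's inequality to all these pairs, for all $s\in M$. Here $\delta\le|M|^2(8Y+1)p^3=o(1)$.
\end{proof}

The last tool bounds the probability that $A$ meets each of many nearly disjoint sets. Unlike Finner's inequality, it loses no factor in the exponent.

\begin{lemma}\label{lem:hit}
Let $N_1,\dots,N_m\subseteq V$, let $q_i=(1-p)^{|N_i|}$, and let $\mu=\sum_iq_i$. Suppose that each point lies in at most $\Delta$ of the sets, that any two of the sets share at most $\Delta$ points, and that $p,q_1,\dots,q_m\le1/(2\Delta)$. Then
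\[
\Pr[A\text{ meets every }N_i]\le\exp(-\mu+4p\Delta\mu^2).
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $E$ be the event that $A$ meets $N_j$ for all $j<i$, and let $E'\subseteq E$ be the event that $A$ meets $N_j\setminus N_i$ for all $j<i$. Then
\[
\Pr[E\text{ and }A\cap N_i=\emptyset]=q_i\Pr[E'].
\]
For a point $z$, let $E_z$ be the event that $A$ meets all those $N_j$ with $j<i$ that do not contain $z$. Harris's inequality gives $\Pr[E]\ge(1-\frac1{2\Delta})^\Delta\Pr[E_z]\ge\frac12\Pr[E_z]$.

On $E\setminus E'$ there are $j<i$ and $z\in N_i\cap N_j$ such that $z\in A$, the set $A$ misses $N_j\setminus N_i$, and $E_z$ holds. The first of these events is independent of the other two, which are negatively correlated. Their joint probability is therefore at most
\[
p\cdot q_j(1-p)^{-\Delta}\cdot2\Pr[E]\le4pq_j\Pr[E].
\]
Summing over $j$ and $z$ gives $\Pr[E']\ge(1-4p\Delta\mu)\Pr[E]$. Hence
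\[
\Pr[A\cap N_i\ne\emptyset\mid E]\le\exp(-q_i+4p\Delta\mu q_i).
\]
Multiplying over $i$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The main lemmas}

In the analysis of \textsc{Complete} we assume that $n>2y_0$, and we \emph{define} $K=\{a\in A:d(a)\le y_0\}$. By Proposition~\ref{prop:scan}, this agrees with Step~1 with probability $1-O(p^{0.6})$.

Let $\mathcal E$ be the event that no sum of depth more than $3Y$ is missing. Then
\begin{equation}\label{eq:E}
1-\Pr[\mathcal E]\le2\sum_{t>3Y}\e^{-p^2t/2}=O(p).
\end{equation}

Call a sum \emph{shallow} if its depth is at most $1.1Y$, and \emph{deep} otherwise. Put
\[
G=\{v\in R:\text{no shallow sum in }v+K\text{ is missing}\},\qquad\Omega=A'\cup G.
\]
Thus $A\cap R\subseteq C\subseteq G$. Let $Q=\{v:y_0<d(v)\le Y\}$, and call a sum \emph{unexplained} if it is not in $(A\setminus Q)+(A\setminus Q)$. Every missing sum is unexplained.

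\begin{lemma}\label{lem:joint}
Fix $r$. Let $X\subseteq V'$ be a set of at most $r$ points, and let $M$ be a set of at most $r$ sums of depth at most $8Y$. Then
\[
\Pr[X\subseteq\Omega\text{ and all sums in }M\text{ are unexplained}]=O\Big(\rho^{|X|}\prod_{s\in M}p^{D(s)/Y-4\eps}\Big).
\]
\end{lemma}

The first consequence is that conflicts affect few representations of any one sum.

\begin{lemma}\label{lem:spoiled}
With probability $1-O(p)$, no $x\in S$ of depth at most $7Y$ is represented by $10^6$ disjoint pairs of distinct points of $\Omega$ that each contain a point of $G\setminus C^\circ$.
\end{lemma}

Thinning takes place only in the set
\[
J=\{v\in V:\lambda(v)<(1-\kappa)L\},
\]
since $\pi=1$ on $Z\setminus J$. The function $\lambda$ is convex and symmetric about $n/2$, so $J$ is either empty or an interval $[y_1,n-y_1]$ of integers. Moreover, $2p^{d(v)/Y-1}\le\lambda(v)\le4p^{d(v)/Y-1}$, which gives
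\begin{equation}\label{eq:J}
\{v:d(v)\ge Y\}\subseteq J\subseteq\{v:d(v)>(1-\eps/2)Y\}.
\end{equation}
The next two lemmas treat the sums inside and outside $J+V$.

\begin{lemma}\label{lem:rich}
Except with negligible probability, every $x\in S\cap(J+V)$ of depth at most $7Y$ is represented by $10^6$ disjoint pairs of distinct points of $K\cup G$.
\end{lemma}

\begin{lemma}\label{lem:poor}
With probability $1-O(p^{0.9})$, every $x\in S$ that lies in neither $J+V$ nor $K+K$ has the following properties.
\begin{enumerate}[(i)]
\item At most one point $v\in C\setminus C^\circ$ has $x-v\in K$.
\item If $x=v+v'$ with $v,v'\in C$, then $v,v'\in C^\circ$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:complete}}

Assume that $\mathcal E$ and the conclusions of Lemmas~\ref{lem:spoiled}--\ref{lem:poor} hold. Consider any $x\in S\setminus(B_0+B_0)$.

Every sum of depth more than $7Y$ lies in $I+I$, so $D(x)\le7Y$. If $x$ were in $J+V$, then Lemmas~\ref{lem:spoiled} and~\ref{lem:rich} would give a representation inside $K\cup C^\circ$. So $x\notin J+V$. Also $x\notin K+K$, and Lemma~\ref{lem:poor} applies.

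Write $x=a+v$ with $a,v\in A$. Neither point is in $J$. By~\eqref{eq:J}, a point of $A\setminus(K\cup J)$ lies in $Z\setminus J$, hence in $R$, and hence in $C$. So $a,v\in K\cup C$. They are not both in $K$, and by (ii) they are not both in $C$. We may therefore assume that $a\in K$ and $v\in C$.

No point $w\in C^\circ$ has $x-w\in K$, because $x\notin B_0+B_0$. By (i), it follows that $v$ is the \emph{only} point of $C$ in $x-K$. Step~5 adds $v$, so $x\in B+B$. This proves $S\subseteq B+B$.

Conversely, suppose that Step~5 adds $w\in C$. Then $w+K$ contains a sum $x\notin B_0+B_0$, and $x\in S$ by the definition of $C$. The uniqueness just proved gives $w\in A$. Thus
\[
B\subseteq I\cup C^\circ\cup K\cup(A\cap C).
\]
Sums involving $I$ lie in $S$ by $\mathcal E$. The sum of a point of $C^\circ$ and a point of $K\cup C$ lies in $S$ by definition. All remaining sums lie in $A+A$. Hence $B+B\subseteq S$. \qed

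\subsection{Removing the dependence on $p$}

Let $\ell_0=\lceil\ln n\rceil$. The algorithm of Theorem~\ref{thm:main} forms a list of candidates and returns any one that is a root of $S$. The list always contains the output of \textsc{Scan}$(n/2)$. If $|S|\ge n^{1/3}$, it also contains
\begin{itemize}
\item the outputs of \textsc{Complete}$(j/n^2)$ for $1\le j<n^2$;
\item the $4^{\ell_0}$ subsets of $V$ that contain all points of depth at least $\ell_0$.
\end{itemize}
The running time is polynomial in $|S|+\log n$. Finite precision is enough: computing $\pi$ to within $n^{-2}$ changes the law of $R$ by $O(1/n)$ in total variation, and moving a depth threshold by one affects none of our estimates.

Suppose first that $p\ge(\ln n)^{-1/3}$. Then a.a.s.\ $|S|\ge|A|\ge n^{1/3}$. The probability that some sum of depth at least $\ell_0$ is missing is $O(p^{-2}\e^{-p^2\ell_0/2})=o(1)$. If none is missing, then $A\cup\{v:d(v)\ge\ell_0\}$ is a root, and it is on the list.

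Now let $0<p<(\ln n)^{-1/3}$; the case $p=0$ is trivial. If $n\le2y_0$, then Proposition~\ref{prop:scan} shows that \textsc{Scan}$(n/2)$ a.a.s.\ returns $A$. Otherwise $pn\ge\sqrt n$, so a.a.s.\ $|S|\ge n^{1/3}$. Put $\hat p=\lceil pn^2\rceil/n^2$. A $p$-random and a $\hat p$-random set are within $O(1/n)$ in total variation. Since $y_0$ decreases with the density, Proposition~\ref{prop:complete} applies to $\hat p$. Hence \textsc{Complete}$(\hat p)$ a.a.s.\ returns a root. All these estimates are uniform in $p$. \qed

\section{Proofs omitted from Appendix~\ref{sec:main}}\label{sec:omitted}

We begin with three observations. First, by symmetry, in a statement about a single shallow sum $s$ we may assume that $s=D(s)\le1.1Y$. Its representations then lie in $[0,s]$. Every $z\in[0,s]$ has $n-z>0.85Y$, so those with $d(z)\le0.85Y$ satisfy $d(z)=z$.

Second, every $v\in Z$ has $\lambda(v)\le4p^{-\eps}$. Summing two geometric series gives
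\begin{equation}\label{eq:geom}
\sum_{u\in V:\ v+u\text{ shallow}}p\,\e^{-p^2D(v+u)/2}=(1+O(p^2))\lambda(v)+O(p^{0.1})=\lambda(v)+o(1).
\end{equation}
Every point $u$ in this sum has depth at most $(0.1+\eps)Y$.

Third, for $\tau>0$,
\begin{equation}\label{eq:tail}
\sum_{s:\ D(s)\ge\tau Y}p^{D(s)/Y-4\eps}=O(p^{\tau-2-4\eps}).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:joint}}

It suffices to fix a partition $X=U\cup W$ with $W\subseteq Z$, and to bound the probability that $U\subseteq A$, that $W\subseteq G\setminus A$, and that all sums in $M$ are unexplained. Put
\[
\tilde A=A\setminus X,\qquad H=\{a\in\tilde A:d(a)\le0.55Y\}.
\]
Call the points outside $X$ of depth more than $0.55Y$ \emph{free}. The sum of two free points is deep.

\paragraph{Reduction to a hitting event.}
Let $T$ be the set of shallow sums in $W+H$ that are not in $(H\cup U)+(H\cup U)$. For $s\in T$ put
\[
N_s=\{z\text{ free}:s-z\in H\cup U\}.
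\]
These sets are determined by $H$. If $A\cap X=U$ and $W\subseteq G$, then $T\subseteq S$, so $\tilde A$ meets every $N_s$. Let $E_1$ be the event that $\tilde A$ meets every $N_s$. We claim that, outside a negligible event determined by $H$,
\begin{equation}\label{eq:claim}
\Pr[E_1\mid H]=O\Big(\prod_{w\in W}\e^{-\lambda(w)}\Big).
\end{equation}

Suppose that $H$ is regular. By Lemma~\ref{lem:reg}(b), $|N_s|=p(D(s)-0.55Y)+\tO(p^{-1/2})$. Since $D(s)>y_0$, we get
\[
(1-p)^{|N_s|}=(1+\tO(p^{1/2}))\,q(s),\qquad\text{where }q(s)=\e^{-p^2(D(s)-0.55Y)}\le p^{0.8}.
\]
By Lemma~\ref{lem:reg}(a), two of the sets $N_s$ share $O(L^3)$ points. If $z\in N_{w+a}$ with $w\in W$ and $a\in H$, then $a+(w-z)\in H\cup U$ and $w\ne z$. So each point lies in $O(L^3)$ of the sets.

For $w\in W$ define
\[
\Phi_w=\sum_{u:\ w+u\text{ shallow}}q(w+u)\,\mathbf 1[u\in H]\,\mathbf 1[w+u\notin H+H].
\]
By Lemma~\ref{lem:reg}(a), only $O(L^3)$ sums of $w+H$ lie in $U+(H\cup U)$, or in $w'+H$ for another $w'\in W$. Therefore
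\begin{equation}\label{eq:mu}
\mu:=\sum_{s\in T}(1-p)^{|N_s|}=(1+\tO(p^{1/2}))\sum_{w\in W}\Phi_w+\tO(p^{0.8}).
\end{equation}

\paragraph{The mean of $\Phi_w$.}
Consider a term with $s=w+u\le1.1Y$. The possible representations of $s$ in $H$ lie in the interval $[s-0.55Y,\,0.55Y]$, which does not contain $u$. There are $(1.1Y-s)/2+O(1)$ of them, and at most one has equal summands. For $u\notin X$, the term therefore has expectation
\[
(1+O(p))\,p\,q(s)\,\e^{-p^2(1.1Y-s)/2}=(1+O(p))\,p\,\e^{-p^2s/2}.
\]
By~\eqref{eq:geom}, $\ex\Phi_w=\lambda(w)+o(1)$.

\paragraph{Concentration of $\Phi_w$.}
Adding a point $z$ to $H$, or removing it, affects the term of $u$ only if $u=z$, or $w+u=2z$, or both $u$ and $u+(w-z)$ lie in $H$. Here $z\ne w$. For regular $H$, the change in $\Phi_w$ is thus at most $(L^3+2)p^{0.8}$. Resampling a point outside $H$ changes $H$ with probability at most $p$. So, for regular $H$,
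\[
\mathcal V\le(L^3+2)^2p^{1.6}\,(|H|+p|V'|)=\tO(p^{0.6}).
\]
For every $H$ we have $\mathcal V\le p^{-O(1)}$. The moment inequality now gives $\|\Phi_w-\ex\Phi_w\|_k=\tO(p^{0.3})$ for every fixed $k$. By Markov's inequality, $|\Phi_w-\lambda(w)|\le1$ except with negligible probability.

When this holds for all $w\in W$, equation~\eqref{eq:mu} gives $\mu=\sum_w\lambda(w)+O(1)=O(p^{-\eps})$. Lemma~\ref{lem:hit} applies with $\Delta=O(L^3)$, and $p\Delta\mu^2=o(1)$. This proves~\eqref{eq:claim}.

\paragraph{Conclusion.}
Let $E_2$ be the event that no sum in $M$ has a representation in $\tilde A\setminus Q$. It holds whenever all sums in $M$ are unexplained. Since $|Q\cup X|\le2\eps Y+O(1)$, Lemma~\ref{lem:janson} gives
\[
\Pr[E_2]=O\Big(\prod_{s\in M}p^{D(s)/Y-4\eps}\Big).
\]
Given $H$, the event $E_1$ is increasing and $E_2$ is decreasing. Apply Harris's inequality and~\eqref{eq:claim}, and then average over $H$. Up to a negligible term, this gives
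\[
\Pr[E_1\cap E_2]=O\Big(\Pr[E_2]\prod_{w\in W}\e^{-\lambda(w)}\Big).
\]
Finally, the event that $U\subseteq A$ and $W\subseteq R$ is independent of $\tilde A$, and has probability at most $p^{|U|}\prod_{w\in W}\rho\,\e^{\lambda(w)}$. Multiplying the two probabilities and using $p\le\rho$ proves the lemma. The negligible term is absorbed because the claimed bound is at least $p^{O(r)}$. \qed

\subsection{Proof of Lemma~\ref{lem:spoiled}}

By~\eqref{eq:E}, we need only consider missing sums of depth at most $3Y$. If $v\in G\setminus C^\circ$, then $v+b$ is missing for some $b\in K\cup C\subseteq\Omega$. This sum is deep. For $b\in K$ this follows from the definition of $G$, and for $b\in C$ its depth exceeds $2y_0$.

Suppose that $x\in S$ has $10^6$ disjoint representations $\{a_i,v_i\}\subseteq\Omega$ with $a_i\ne v_i$ and $v_i\in G\setminus C^\circ$. Choose $b_i\in\Omega$ so that $m_i=v_i+b_i$ is deep and missing. Since $x\in S$, we have $b_i\ne a_i$.

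The pairs $(b_i,m_i)$ are distinct, so they form a bipartite graph with $10^6$ edges. By K\H{o}nig's theorem, this graph contains a star or a matching with $1000$ edges. Keep only the corresponding indices. If their $b_i$ are distinct, then each set $\{a_i,v_i,b_i\}$ meets at most three others, and we keep $250$ indices for which these sets are disjoint.

In each of the following three cases we retain $100$ indices, and bound the expected number of configurations by Lemma~\ref{lem:joint}. By~\eqref{eq:tail}, summing over one deep missing sum contributes $O(\sigma)$, where $\sigma=p^{-0.9-4\eps}$.

\emph{All $b_i$ equal one point $b$.} Discard the pair containing $b$, if there is one. The configuration is determined by $x$, $b$ and the distinct sums $m_i$. The expected number is $\tO(p^{-4})(\rho^2\sigma)^{100}$.

\emph{All $m_i$ equal one sum $m$.} Discard the index with $b_i=v_i$, if there is one. The configuration is determined by $x$, $m$ and the $v_i$, and it has $300$ distinct points. The expected number is $\tO(p^{-4})(|V'|\rho^3)^{100}$.

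\emph{The $b_i$ are distinct and the $m_i$ are distinct.} Given $x$ and $m_i$, either $v_i=b_i=m_i/2$ and the index $i$ contributes two points, or there are at most $|V'|$ choices of $v_i$ and it contributes three. The expected number is $\tO(p^{-2})\big((\rho^2+|V'|\rho^3)\sigma\big)^{100}$.

Each quantity raised to the power $100$ is $\tO(p^{0.1-3\kappa-4\eps})=O(p^{0.09})$. The total is therefore $O(p)$. \qed

\subsection{Proof of Lemma~\ref{lem:rich}}

We may assume that $J=[y_1,n-y_1]$ is nonempty. By a union bound and symmetry, it suffices to treat one fixed $x$ with $y_1\le x\le\min\{n,7Y\}$.

\paragraph{Where to look for representations.}
Put $v_0=\min\{x,n-y_1\}\in J$ and $a_0=x-v_0\in[0,y_1]$. Let $\ell=\lfloor p^{-2+\eps}\rfloor$ and $P=(a_0,a_0+\ell]$. Over $\ell+1$ steps, $\lambda$ changes by a factor $1+O(p^\eps)$.

For $a\in P$, the point $v=x-a$ lies within $\ell$ of $v_0$. By~\eqref{eq:J} it lies in $Z$, and $\lambda(v)\le(1-\kappa)L+o(1)$. Hence
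\begin{equation}\label{eq:pi}
\lambda(v)\le L,\qquad\pi(v)\e^{-\lambda(v)}=\min\{\e^{-\lambda(v)},\rho\}\ge\rho/2.
\end{equation}
The point $a$ is either outside $J$ or within $\ell+1$ of $y_1-1\notin J$. So either $d(a)\le y_0$, or $a\in Z$ and $\pi(a)\ge1/2$.

Choose $\theta\in\{0.6,0.8\}$ such that $P$ is disjoint from
\[
F=\{z:\theta Y<d(z)\le(\theta+\eps)Y\}.
\]
This is possible because $\ell=o(Y)$. We will condition on $H=A\setminus F$ and use the randomness that remains in $F$ and in $R$. For $v\in x-P$, let $T(v)$ be the set of shallow sums in $v+H$ that are not in $H+H$. All sums in $v+F$ are deep. So $v\in G$ whenever $v\in R$ and $T(v)\subseteq S$.

\paragraph{The size of $T(v)$.}
Let $k=\lceil L^2\rceil$. Take distinct points $u_1,\dots,u_k$ for which the sums $v+u_i$ are shallow. If all these sums lie in $T(v)$, then all $u_i$ lie in $A$, and none of the sums has a representation in $A\setminus(F\cup\{u_1,\dots,u_k\})$. These two events are independent. The representations of a shallow sum use at most $\eps Y+1$ points of $F$. By Lemma~\ref{lem:janson} and~\eqref{eq:geom}, the $k$-th factorial moment of $|T(v)|$ is therefore at most
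\[
2\big(p^{-2\eps}(\lambda(v)+1)\big)^k.
\]
Since $\lambda(v)\le L$, Markov's inequality shows that the bound
\begin{equation}\label{eq:T}
|T(v)|\le p^{-2\eps}\big(\lambda(v)+\kappa L/10\big)\le p^{-3\eps}
\end{equation}
fails with probability at most $2(1-\kappa/20)^k$, which is negligible. From now on, fix a regular $H$ that satisfies~\eqref{eq:T} for all $v\in x-P$.

\paragraph{Independent trials.}
By regularity, $|H\cap P|\ge p^{-1+\eps}/2$. A sum $s\ne x$ belongs to $T(x-a)$ for at most $L^3$ points $a\in H\cap P$, because this requires $a+(s-x)\in H\cap V'$. We can thus greedily choose $m=\lfloor p^{-1+6\eps}\rfloor$ points $a_i\in H\cap P$ such that, with $v_i=x-a_i$,
\begin{itemize}
\item the sets $\{a_i,v_i\}$ are disjoint and have two points each;
\item the sets $T_i=T(v_i)\setminus\{x\}$ are disjoint.
\end{itemize}
Indeed, each choice excludes at most $p^{-3\eps}L^3+2$ points.

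Let $T=\bigcup_iT_i$, so that $|T|\le p^{-1+3\eps}$. For $s\in T$ put $N_s=F\cap(s-H)$. If $A$ meets $N_s$, then $s\in S$. By regularity, $|N_s|=\eps pY+\tO(p^{-1/2})$, and two of these sets share at most $L^3$ points. Let $N'_s$ consist of the points of $N_s$ that lie in no other $N_{s'}$ with $s'\in T$. Then $|N_s\setminus N'_s|\le|T|L^3=o(1/p)$, and so
\[
\Pr[A\cap N'_s=\emptyset\mid H]\le(1+o(1))p^{2\eps}.
\]

Say that trial $i$ \emph{succeeds} if $A$ meets $N'_s$ for all $s\in T_i$, if $v_i\in R$, and if $a_i\in K\cup R$. Given $H$, the trials depend on disjoint sets of independent variables. By~\eqref{eq:pi} and~\eqref{eq:T}, each succeeds with probability at least
\[
\tfrac12\,\pi(v_i)\exp\big(-(1+o(1))p^{2\eps}|T_i|\big)\ge\tfrac12\,\pi(v_i)\e^{-\lambda(v_i)}p^{\kappa/5}\ge\tfrac14\,p^{1-4\kappa/5}.
\]
The expected number of successes is at least $\frac15p^{6\eps-4\kappa/5}=\frac15p^{-\kappa/5}$. By the Chernoff bound, there are at least $10^6$ successes except with negligible probability. If $x\in S$, then every success gives $T(v_i)\subseteq S$, and hence $\{a_i,v_i\}\subseteq K\cup G$. \qed

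\subsection{Proof of Lemma~\ref{lem:poor}}

Let $x\in S$ lie outside $J+V$ and $K+K$. By~\eqref{eq:J}, a representation of $x$ in $A\setminus Q$ would lie in $K$. So $x$ is unexplained. Some representation of $x$ in $A$ uses a point outside $K$, so $D(x)>y_0$. Also $D(x)\le2Y+1$: if $J\ne\emptyset$, then $D(x)<y_1\le Y+1$, and if $J=\emptyset$, then $n\le2Y+1$.

As before, we consider only missing sums of depth at most $3Y$. They differ from $x$, because $x\in S$. A sum of two points of $Z$ has depth more than $2y_0$, so it contributes a factor of at most $p^{2-6\eps}$ in Lemma~\ref{lem:joint}.

\paragraph{Property (i).}
Suppose that distinct points $v,w\in C\setminus C^\circ$ have $x-v,\,x-w\in K$. These four points are distinct. There are $b,c\in C$ such that $m=v+b$ and $m'=w+c$ are missing. We sum the bound of Lemma~\ref{lem:joint} over all such configurations.

By~\eqref{eq:tail}, the choices of $x,v,w$, together with the factors for $x$ and for the four points, contribute
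\[
O(p^{-1-5\eps})\,|V'|^2\rho^4=\tO(p^{-1-4\kappa-5\eps}).
\]
Now fix $x,v,w$. The points $b,c$ lie in $Z$, so they differ from $x-v$ and $x-w$. Call a point \emph{new} if it also differs from $v$ and $w$.
\begin{itemize}
\item If $m\ne m'$, there are at most two new points, and each contributes $|V'|\rho$. The total factor is $\tO(p^{-2-2\kappa})\,p^{4-12\eps}$.
\item If $m=m'$, then $c=b+v-w\ne b$. If both $b$ and $c$ are new, the factor is at most $|V'|\rho^2p^{2-6\eps}$. Otherwise there are at most four choices of $(b,c)$, and the factor is $O(p^{2-6\eps})$.
\end{itemize}
In all cases the factor is $\tO(p^{2-2\kappa-12\eps})$. Hence (i) fails with probability $\tO(p^{1-6\kappa-17\eps})=O(p^{0.9})$.

\paragraph{Property (ii).}
Suppose that $x=v+v'$ with $v,v'\in C$, and that $v+b$ is missing for some $b\in C$. There are at most three distinct points, and two distinct unexplained sums of depth more than $2y_0$. By Lemma~\ref{lem:joint}, the expected number of such configurations is
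\[
O\big((|V'|\rho)^3\,p^{4-12\eps}\big)=\tO(p^{1-3\kappa-12\eps})=O(p^{0.9}).
\]
This completes the proof. \qed

\section{Proofs related to exact recovery}\label{sec:exact}

\subsection{Proof of Proposition~\ref{prop:scan}}

By symmetry we consider only Step~1. As long as $K_1\subseteq A$, every point of $A$ is accepted. So the first error occurs at a point $y\notin A$ with $y\le\min\{(1-\gamma)Y,n/2\}$ such that
\begin{equation}\label{eq:false}
2y\in S\qquad\text{and}\qquad y+(A\cap[0,y))\subseteq S.
\end{equation}

\paragraph{Points $y\le p^{-1.1}$.}
Let $a_0=\min A$. Since $2y\in S$, we have $a_0<y$. So there are $a_1,\dots,a_4\in A\cap[0,2p^{-1.1}]$ with $y+a_0=a_1+a_2$ and $2y=a_3+a_4$. Thus
\[
2a_1+2a_2=2a_0+a_3+a_4.
\]
As $y\notin A$, neither $a_1$ nor $a_2$ equals $a_0$. The equation therefore remains nontrivial after equal variables are identified. If it has $j\le5$ distinct variables, then it has $O(p^{-1.1(j-1)})$ solutions in this range. Each solution lies in $A$ with probability $p^j$. The total probability is $O(p^{0.6})$.

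\paragraph{Points $y>p^{-1.1}$.}
Fix $y$ and let $h=\min\{y,p^{-2}\}$. Condition on $y\notin A$, and on the set $H$ of points of $A$ whose parity is opposite to that of $y$. Except with negligible probability, $H$ is regular and contains at least $ph/4$ points $a<h$.

For each such $a$, the sum $s=y+a$ is odd, so every representation of $s$ has one point of each parity. Hence $s\in S$ if and only if $A$ meets
\[
N_s=\{z\in V\setminus\{y\}:s-z\in H\}.
\]
None of these points has been exposed. By regularity, $|N_s|\le p(y+h)/2+\tO(p^{-1/2})$. So $s$ is missing with conditional probability $\Omega(\e^{-p^2y/2})$.

By Lemma~\ref{lem:reg}(a), each point $z\ne y$ lies in at most $L^3$ of the sets $N_s$. Finner's inequality therefore bounds the conditional probability of~\eqref{eq:false} by
\[
\exp\big(-\Omega(ph\,\e^{-p^2y/2}/L^3)\big)\le\exp\big(-\Omega(\min\{p^{-0.1},p^{-\gamma}\}/L^3)\big).
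\]
This is negligible, and there are at most $Y$ choices of $y$. \qed

\subsection{Proof of Theorem~\ref{thm:sums}(a)}

In this range $L\ge(1/2-o(1))\ln n$. So for large $n$ we have $p^2n/4\le(1-\gamma)^2(\ln n)/2\le(1-\gamma)L$. This says that $n/2\le(1-\gamma)Y$, and Proposition~\ref{prop:scan} applies. \qed

\subsection{Proof of Theorem~\ref{thm:dist}(a)}

Condition on the extreme points of $A$, and translate them to $0$ and $N=\max\mathcal D$. A.a.s.\ $N\ge n/2$ and $|A|\ge3$. The points strictly between $0$ and $N$ are still $p$-random. In this proof, depth is measured in $[0,N]$. As above, $p^2n/2\le(1-\gamma)L$, so Lemma~\ref{lem:reg} applies to the whole interval.

Let $N'$ be the second largest element of $\mathcal D$. Then $N'=N-t_0$, where $t_0$ is the least positive depth of a point of $A$. The algorithm starts with $K=\{0,N',N\}$ and examines the points in the order $1,N-1,2,N-2,\dots$. It adds $y$ to $K$ if $|y-a|\in\mathcal D$ for all $a\in K$.

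At least one of $A$ and $N-A$ contains $N'$. By reflection symmetry, it suffices to show that the probability that $N'\in A$ and the output differs from $A$ tends to zero. In that event the first error is the acceptance of a point $y\notin A$. Let $t$ be its depth.

\paragraph{Depths $t\le p^{-1.1}$.}
Note that $p^{-1.1}=o(N)$. Put
\[
\mathcal L=A\cap[0,2p^{-1.1}],\qquad\mathcal R=(N-A)\cap[0,2p^{-1.1}].
\]
Apart from their common element $0$, these are independent $p$-random sets. For $0\le m\le2p^{-1.1}$, we have $N-m\in\mathcal D$ if and only if $m\in\mathcal L+\mathcal R$. Below, $u,u'\in\mathcal L$ and $v,v'\in\mathcal R$.

If $y=t$, the test against $N$ gives $t=u+v$ with $v\ne0$. Then $t_0\le t$ and $t_0\in\mathcal R$, and the test against $N'$ gives $u+v+t_0=u'+v'$.

If $y=N-t$, the test against $0$ gives $t=u+v$ with $u\ne0$. The point $u\le t$ is already in $K$, and the test against it gives $2u+v=u'+v'$.

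In either equation, nonzero elements of one of the two sets occur twice on the left and at most once on the right. So it is a nontrivial equation in at most five nonzero elements of $\mathcal L$ and $\mathcal R$. As in the proof of Proposition~\ref{prop:scan}, such a solution exists with probability $O(p^{0.6})$.

\paragraph{Depths $t>p^{-1.1}$.}
We use only tests against points of depth less than $t$, so by symmetry we may fix $y=t\le N/2$. Let $h=\min\{t,p^{-2}\}$. Condition on $y\notin A$, and on the set $H$ of points of $A$ whose parity is opposite to that of $y$. Except with negligible probability, $H$ is regular and contains at least $ph/4$ points $b>N-h$.

For each such $b$, the distance $s=b-y$ is odd. Discard those $b$ for which $s\in H$ or $N-s\in H$. By Lemma~\ref{lem:reg}(a), there are $O(L^3)$ of them. For the remaining $b$, we have $s\in\mathcal D$ if and only if $A$ meets
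\[
N_s=\{z\in(0,N)\setminus\{y\}:z+s\in H\text{ or }z-s\in H\}.
\]
By regularity,
\[
|N_s|\le|H\cap[s,N]|+|H\cap[0,N-s]|\le p(t+h)+\tO(p^{-1/2}),
\]
and each point lies in $O(L^3)$ of these sets. Since $p^2t\le(1-\gamma)L$, Finner's inequality bounds the probability that $y$ passes all these tests by
\[
\exp\big(-\Omega(ph\,\e^{-p^2t}/L^3)\big)\le\exp\big(-\Omega(\min\{p^{-0.1},p^{-\gamma}\}/L^3)\big).
\]
A union bound over $y$ completes the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:sums}(b) and~\ref{thm:dist}(b)}

We treat the two theorems together, with asymptotics as $n\to\infty$. The \emph{observation} of a set is its sumset or its distance set, respectively. Let $\Gamma=\{y:|y-n/2|\le\gamma n/10\}$. Call $y\in\Gamma$ \emph{idle} if $A\cup\{y\}$ and $A\setminus\{y\}$ have the same observation. This event is independent of whether $y\in A$.

Fix $y\in\Gamma$ and $u\in V$. The sum $y+u$ is represented by at least $(1-\gamma/5)n/4-2$ pairs that avoid $y$ and $u$. For $u\ne y$, the distance $|y-u|$ is represented by at least $(1-\gamma/5)n/2-4$ such pairs. Write $p=\tau p^*$ with $\tau\ge1+\gamma$. In both models, the expected number of these pairs contained in $A$ is at least
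\[
\mu_0=\tfrac12\tau^2(1-\gamma/5)\ln n-1.
\]
Each pair meets at most two others. Janson's inequality and a union bound over $u$ give
\[
\Pr[y\text{ is not idle}]\le(pn+1)\exp\big(-\mu_0/(1+2p)\big)=o(1).
\]
For the last step, use $pn=O(\tau\sqrt{n\ln n})$ and $\tau^2(1-\gamma/5)\ge1+\gamma$. If $\tau\le\ln n$, then $1+2p=1+o(1)$. If $\tau>\ln n$, the bound is immediate.

Now choose $y$ uniformly from $A\cap\Gamma$, and put $A_-=A\setminus\{y\}$. A.a.s.\ $|A\cap\Gamma|\ge p|\Gamma|/2$, while the expected number of points of $A\cap\Gamma$ that are not idle is $o(p|\Gamma|)$. So a.a.s.\ $A$ and $A_-$ have the same observation. At a cost of $o(1)$, we may therefore assume that the estimator sees only $A_-$.

Given $A_-$, the point $y$ is uniform on $\Gamma\setminus A_-$. This set a.a.s.\ has size $\Omega(n)$, since $p\le1/2$. Moreover, a.a.s.\ $A_-$ has points on both sides of $\Gamma$. In that case any fixed guess agrees with $A_-\cup\{y\}$, even up to translation and reflection, for at most two values of $y$. Hence the estimator succeeds with probability $o(1)$. \qed

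\end{document}
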